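# Convexity and the sign of the exterior Helmholtz Dirichlet-to-Neumann operator

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gräßle and Sauter proved that the real part of the exterior Dirichlet-to-Neumann operator of a ball has a sign for every wavenumber in the closed right half-plane. We prove the same for every convex obstacle in dimensions two and three, and for every ellipsoid in every dimension. In dimension three we obtain a sharp curvature bound, which improves the known bound even for the Laplace equation. We also show that convexity is necessary in every dimension, and that it is not sufficient in high dimensions.

## 1. Introduction

An *obstacle* is a nonempty bounded open set $\Omega\subset\mathbb R^n$, $n\ge2$, with Lipschitz boundary $\Gamma$ and connected exterior $\Omega^+=\mathbb R^n\setminus\overline\Omega$. Let $\nu$ be its outer normal. For $\operatorname{Re}s\ge0$ and $g\in H^{1/2}(\Gamma)$, let $u$ solve
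$$-\Delta u+s^2u=0\ \text{ in }\Omega^+,\qquad u|_\Gamma=g .$$
At infinity we require $\partial_ru+su=o(r^{(1-n)/2})$ if $s\neq0$, and $u=O(r^{2-n})$ if $s=0$. Put
$$\Lambda(s)g=-\partial_\nu u .$$
Thus $\Lambda=-\operatorname{DtN}$ in the notation of [GS]. The pairing $\langle\cdot,\cdot\rangle$ extends the sesquilinear inner product of $L^2(\Gamma)$.

We say that $\Omega$ has **property (P)** if
$$\operatorname{Re}\langle\Lambda(-ik)g,g\rangle\ge0\qquad\text{for all }k>0\text{ and }g\in H^{1/2}(\Gamma).$$

### Previous results

Property (P) for discs and three-dimensional balls is a basic tool in wavenumber-explicit analysis; see Nédélec [N], Chandler-Wilde and Monk [CM], and Melenk and Sauter [MS]. Gräßle and Sauter [GS, Theorem 3.4(iii)] extended it to all dimensions and all $\operatorname{Re}s\ge0$. Scaled to a ball of radius $R$, their bound reads
$$\operatorname{Re}\langle\Lambda(s)g,g\rangle\ge\frac{n-2}{2R}\|g\|^2_{L^2(\Gamma)}.\tag{1.1}$$
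For $n\ge3$, their Theorem 4.1 allows $n-1$ in place of $n-2$.

These proofs use separation of variables and Bessel functions. For other obstacles there are bounds on the norm of $\Lambda(-ik)$ [S, BSW], but I know of no earlier proof of (P) for an obstacle other than a ball.

At $s=0$ the sign is obvious, and the best constant in an estimate of the form (1.1) is the first exterior Steklov eigenvalue $\sigma_1$. For convex $C^{1,1}$ obstacles in $\mathbb R^3$ with principal curvatures $\kappa_1,\kappa_2$, Bundrock, Girouard, Grebenkov, Levitin and Polterovich [BG, §1.3] proved
$$\sigma_1\ge\operatorname*{ess\,inf}_\Gamma L(\kappa_1,\kappa_2),\qquad L(\kappa_1,\kappa_2)=\frac{\kappa_1-\kappa_2}{\log\kappa_1-\log\kappa_2}.\tag{1.2}$$
They expected equality only for balls. Niu and Wang [NW] extended (1.2) to the $p$-Laplacian.

### New results

For $\kappa_1,\kappa_2>0$ put $\kappa(\phi)=\kappa_1\cos^2\phi+\kappa_2\sin^2\phi$ and
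$$M(\kappa_1,\kappa_2)=\int_0^{\pi/2}\kappa(\phi)^{1/2}d\phi\Big/\int_0^{\pi/2}\kappa(\phi)^{-1/2}d\phi .$$
Set $M=0$ if $\kappa_1\kappa_2=0$. Lemma 7 shows that $M\ge L$. The standard asymptotics of complete elliptic integrals give $M/L\to2$ as $\kappa_1/\kappa_2\to0$.

**Theorem 1.** Let $\Omega\subset\mathbb R^n$ be a convex obstacle, $\operatorname{Re}s\ge0$ and $g\in H^{1/2}(\Gamma)$.

(a) If $n\in\{2,3\}$, then $\operatorname{Re}\langle\Lambda(s)g,g\rangle\ge(\operatorname{Re}s)\|g\|^2_{L^2(\Gamma)}$.

(b) If $n=3$ and $\Gamma$ is $C^{1,1}$, then
$$\operatorname{Re}\langle\Lambda(s)g,g\rangle\ge\int_\Gamma\big(\operatorname{Re}s+M(\kappa_1,\kappa_2)\big)|g|^2 .$$

Part (a) includes convex polygons and polyhedra. In (b), equality holds for every $s$ when $\Omega$ is a ball and $g$ is constant, because then $\Lambda(s)g=(s+1/R)g$.

**Theorem 2.** Let $n\ge2$, and let $\Omega$ be an ellipsoid centred at $0$ with largest semi-axis $a$. For all $\operatorname{Re}s\ge0$ and $g\in H^{1/2}(\Gamma)$,
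$$\operatorname{Re}\langle\Lambda(s)g,g\rangle\ge\frac{n-2}{2a^2}\int_\Gamma(x\cdot\nu)|g|^2 .$$

For a ball this is (1.1).

**Theorem 3.** In every dimension, an obstacle with property (P) is convex. Hence, for $n\in\{2,3\}$, property (P) is equivalent to convexity.

**Theorem 4.** There is an $n_0$ such that, for every $n\ge n_0$, some smooth convex obstacle in $\mathbb R^n$ with positive principal curvatures fails (P).

**Corollary 5.** (a) For convex $C^{1,1}$ obstacles in $\mathbb R^3$ we have $\sigma_1\ge\operatorname{ess\,inf}M(\kappa_1,\kappa_2)$. Equality holds in (1.2) only for balls.

(b) Let $\Gamma$ be as in Theorem 1(b), or an ellipsoid with $n\ge3$. Let $D$ be a bounded Lipschitz domain having $\Gamma$ as a boundary component. Then, with $C$ independent of $s$,
$$\|v\|_{H^1(D)}\le C\big(\|\nabla v\|_{L^2(D)}+\|\Lambda(s)v\|_{H^{-1/2}(\Gamma)}\big)\qquad(v\in H^1(D),\ \operatorname{Re}s\ge0).$$

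Part (b) extends the Friedrichs-type inequality [GS, Theorem 3.5] beyond spheres.

I do not determine the least possible $n_0$. In particular, (P) for general convex obstacles in $\mathbb R^4$ remains open.

## 2. Preliminaries

We use two standard facts.

**(F1)** For $\operatorname{Re}s>0$, the operator $\Lambda(s)$ is holomorphic in $s$, the solution $u$ lies in $H^1(\Omega^+)$, and
$$\langle\Lambda(s)g,g\rangle=\int_{\Omega^+}\big(|\nabla u|^2+s^2|u|^2\big).$$

**(F2)** For fixed $g$, the function $s\mapsto\langle\Lambda(s)g,g\rangle$ is continuous on $\operatorname{Re}s\ge0$.

The first follows from the Lax–Milgram lemma. The second is the limiting absorption principle. To obtain it on the whole closed half-plane, truncate $\Omega^+$ by a large sphere carrying its exact Dirichlet-to-Neumann condition. By (1.1), the truncated problem satisfies a Gårding inequality locally uniformly in $s$. The spherical operator and its adjoint are strongly continuous on $\operatorname{Re}s\ge0$ [GS, Theorem 3.4]. The usual compactness and uniqueness argument then shows that the truncated solution is weakly continuous in $H^1$ as a function of $s$, which gives (F2).

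**Reduction.** It suffices to prove Theorems 1 and 2 when
$$\operatorname{Re}s>0,\qquad g=u|_\Gamma,\qquad u=(s^2-\Delta)^{-1}f,\qquad f\in C_c^\infty(\Omega).\tag{2.1}$$
Indeed, by (F2) we may assume $\operatorname{Re}s>0$. Extend a given exterior solution to $\tilde u\in H^1(\mathbb R^n)$. Then $(s^2-\Delta)\tilde u\in H^{-1}(\mathbb R^n)$ is supported in $\overline\Omega$. Every such distribution is an $H^{-1}$-limit of functions in $C_c^\infty(\Omega)$ [Mc, Theorem 3.29]. So the traces in (2.1) are dense in $H^{1/2}(\Gamma)$.

In (2.1), $u$ is a Schwartz function, and
$$2\operatorname{Re}\langle\Lambda(s)g,g\rangle=-\int_\Gamma\partial_\nu|u|^2=-\int_\Omega\Delta|u|^2=\int_{\Omega^+}\Delta|u|^2.\tag{2.2}$$

## 3. Proof of Theorem 1

Let $n=3$ and assume (2.1). Then $u=G*f$ with $G(x)=e^{-s|x|}/(4\pi|x|)$. We shall write $-\partial_\nu|u|^2$ as a surface divergence plus a sum of squares.

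### 3.1 A sequence of auxiliary solutions

Fix a positively oriented orthonormal frame and use the corresponding coordinates. For $x_3>0$ and $r=|x|$, put
$$\zeta(x)=\frac{x_1+ix_2}{r+x_3},\qquad G_m=G\zeta^m\quad(m\ge0),\qquad\partial_\pm=\partial_1\pm i\partial_2 .$$
Note that $|\zeta|<1$. Helmholtz solutions of the form $G_m$ are classical; see Bateman [B]. Differentiation gives
$$r\partial_3\zeta=-\zeta,\quad r\partial_+\zeta=-\zeta^2,\quad r\partial_-\zeta=1,\quad r\partial_+r=(r+x_3)\zeta,\quad r\zeta\,\partial_-r=r-x_3 .$$
With $c=s+1/r$, it follows that
$$\begin{aligned}
r\partial_3G_m&=-(cx_3+m)G_m,\\
r\partial_+G_m&=-(c(r+x_3)+m)G_{m+1},\\
r\partial_-G_{m+1}&=-(c(r-x_3)-m-1)G_m .
\end{aligned}$$
On the half-space $\{x:x_3>q_3\text{ for all }q\in\operatorname{supp}f\}$, define $u_m=G_m*f$. Then $u_0=u$. Since $cr-1=sr$,
$$\partial_-u_{m+1}=-(\partial_3+s)u_m,\qquad\partial_+u_m=(\partial_3-s)u_{m+1}.\tag{3.1}$$
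This is the Weyl equation for the pair $(u_m,u_{m+1})$. The functions $u_m$ and their derivatives decay geometrically in $m$, locally uniformly. All series below may therefore be differentiated termwise.

### 3.2 A frame-independent vector field

For $q,q'\in\operatorname{supp}f$ put
$$e=\frac{x-q}{|x-q|},\qquad e'=\frac{x-q'}{|x-q'|},\qquad Z=e+e'+i\,e\times e',$$
$$d\mu_x=G(x-q)f(q)\,\overline{G(x-q')f(q')}\,dq\,dq' .$$
On the open set of pairs $(x,\omega)$ such that $(x-q)\cdot\omega>0$ for all $q\in\operatorname{supp}f$, define
$$W(x,\omega)=\int\frac{Z}{Z\cdot\omega}\,d\mu_x .$$
The denominator has positive real part, so $W$ is smooth. Clearly $W\cdot\omega=|u|^2$.

Let $|\omega|=1$, and take any positively oriented orthonormal frame whose third vector is $\omega$. Write $\zeta=\zeta(x-q)$ and $\zeta'=\zeta(x-q')$. Then
$$e=\frac{(2\operatorname{Re}\zeta,\,2\operatorname{Im}\zeta,\,1-|\zeta|^2)}{1+|\zeta|^2},$$
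and likewise for $e'$. Substitute this into
$$Z_1\pm iZ_2=(e_1\pm ie_2)(1\pm e_3')+(e_1'\pm ie_2')(1\mp e_3),\qquad Z_3=e_3+e_3'+i(e_1e_2'-e_2e_1').$$
The result is
$$Z=\frac{2(1+\bar\zeta\zeta')}{(1+|\zeta|^2)(1+|\zeta'|^2)}\,\big(\zeta+\bar\zeta',\ -i(\zeta-\bar\zeta'),\ 1-\zeta\bar\zeta'\big).\tag{3.2}$$

We have $\int\zeta^l\bar\zeta'^{\,m}d\mu_x=u_l\bar u_m$. Expanding $(1-\zeta\bar\zeta')^{-1}$ shows that $W$ is real and that
$$W_1+iW_2=2\sum_{m\ge0}\bar u_mu_{m+1}.$$
With $\omega$ held fixed, (3.1) and telescoping give
$$\begin{aligned}
\partial_1W_1+\partial_2W_2&=2\operatorname{Re}\sum_{m\ge0}\big(\bar u_m\partial_-u_{m+1}+\bar u_{m+1}\partial_+u_m\big)\\
&=-\partial_3|u|^2-2\operatorname{Re}s\sum_{m\ge0}\big(|u_m|^2+|u_{m+1}|^2\big).
\end{aligned}\tag{3.3}$$

Formula (3.2) also gives the factorisations
$$1+\frac{Z_1^2}{Z_3^2}=\frac{(1+\zeta^2)(1+\bar\zeta'^2)}{(1-\zeta\bar\zeta')^2},\qquad 1+\frac{Z_2^2}{Z_3^2}=\frac{(1-\zeta^2)(1-\bar\zeta'^2)}{(1-\zeta\bar\zeta')^2}.$$
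Hence, with the sign $+$ for $j=1$ and $-$ for $j=2$,
$$\int\Big(1+\frac{Z_j^2}{Z_3^2}\Big)d\mu_x=\sum_{m\ge0}(m+1)|u_m\pm u_{m+2}|^2.\tag{3.4}$$

### 3.3 The identity

**Proposition 6.** Let $\Omega\subset\mathbb R^3$ be convex and $C^{1,1}$. At almost every $x\in\Gamma$, define $u_m(x)$ using a positively oriented principal frame $(\tau_1,\tau_2,\nu(x))$. Then
$$\begin{aligned}
-\int_\Gamma\partial_\nu|u|^2={}&2\operatorname{Re}s\int_\Gamma\Big(|u|^2+2\sum_{m\ge1}|u_m|^2\Big)\\
&+\int_\Gamma\sum_{m\ge0}(m+1)\big(\kappa_1|u_m+u_{m+2}|^2+\kappa_2|u_m-u_{m+2}|^2\big).
\end{aligned}$$

*Proof.* By convexity, $(x-q)\cdot\nu(x)>0$ for $x\in\Gamma$ and $q\in\operatorname{supp}f$. Hence
$$V(x)=W(x,\nu(x))-|u(x)|^2\nu(x)$$
is a well-defined Lipschitz tangent field on $\Gamma$, and $\int_\Gamma\operatorname{div}_\Gamma V=0$.

Fix a point at which the principal curvatures exist, and use the principal frame at that point as a constant frame. There $\partial_{\tau_j}\nu=\kappa_j\tau_j$. By the definition of $W$,
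$$\frac{\partial W_j}{\partial\omega_j}=-\int\frac{Z_j^2}{Z_3^2}\,d\mu_x .$$
The chain rule gives
$$\operatorname{div}_\Gamma V=\sum_{j=1}^2\tau_j\cdot\partial_{\tau_j}V=\partial_1W_1+\partial_2W_2-\sum_{j=1}^2\kappa_j\int\Big(1+\frac{Z_j^2}{Z_3^2}\Big)d\mu_x .$$
Insert (3.3) and (3.4), and integrate over $\Gamma$. ∎

**Lemma 7.** Let $\kappa_1,\kappa_2>0$. Every geometrically decaying complex sequence $(a_l)$ satisfies
$$\mathcal E(a,a):=\sum_{l\ge0}(2l+1)\big(\kappa_1|a_l+a_{l+1}|^2+\kappa_2|a_l-a_{l+1}|^2\big)\ge2M(\kappa_1,\kappa_2)|a_0|^2 .$$
Moreover $M\ge L$, with equality only if $\kappa_1=\kappa_2$.

*Proof.* Put $A=\kappa_1+\kappa_2$, $B=\kappa_1-\kappa_2$ and $h(\phi)=A+B\cos\phi=2\kappa(\phi/2)$. The numbers $b_l=\int_0^\pi h^{-1/2}\cos l\phi\,d\phi$ decay geometrically. Expanding $\int_0^\pi(h^{1/2}\sin l\phi)'\,d\phi=0$ gives
$$(2l+1)(Ab_l+Bb_{l+1})+(2l-1)(Ab_l+Bb_{l-1})=0\qquad(l\ge1).$$
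The left side is the coefficient of $a_l$ in the polarised form $\mathcal E(a,b)$. Therefore
$$\mathcal E(a,b)=a_0(Ab_0+Bb_1)=a_0\int_0^\pi h^{1/2}=2Mb_0a_0 .$$
In particular $\mathcal E(b,b)=2Mb_0^2$. The Cauchy–Schwarz inequality for $\mathcal E$ proves the first claim.

If $\kappa_1=\kappa_2$, then $M=L=\kappa_1$. Otherwise, by symmetry and homogeneity, assume $\kappa_1=e^{-\alpha}$ and $\kappa_2=e^{\alpha}$ with $\alpha>0$. The substitution $\kappa(\phi)=e^t$ shows that $M$ is the mean of $\cosh t$ over $(0,\alpha)$ with weight $(\cosh\alpha-\cosh t)^{-1/2}$. Both the function and the weight increase strictly. By Chebyshev's integral inequality, $M$ exceeds the unweighted mean $\sinh\alpha/\alpha=L$. ∎

### 3.4 Conclusion

*Part (b).* In the last sum of Proposition 6, discard the terms with odd $m$. Where $\kappa_1\kappa_2>0$, apply Lemma 7 with $a_l=u_{2l}$. Then use (2.2).

*Part (a), $n=3$.* The parallel body $\Omega_\varepsilon=\Omega+B_\varepsilon$ is convex and $C^{1,1}$, so
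$$-\int_{\Omega_\varepsilon}\Delta|u|^2\ge2\operatorname{Re}s\int_{\partial\Omega_\varepsilon}|u|^2 .$$
The nearest-point map $\partial\Omega_\varepsilon\to\Gamma$ is onto and $1$-Lipschitz, and it moves points by $\varepsilon$. Hence $\int_{\partial\Omega_\varepsilon}|u|^2\ge\int_\Gamma|u|^2-O(\varepsilon)$. Let $\varepsilon\to0$.

*Part (a), $n=2$.* Let $u$ and $f$ be as in (2.1) in the plane. Choose $\eta\in C_c^\infty(-1,1)$ with $\|\eta\|_{L^2}=1$, and put $U_R=G*\big(f(x')\eta(x_3/R)\big)$ on $\mathbb R^3$.

Since $G\in L^1(\mathbb R^3)$, both $U_R$ and $\nabla U_R$ are bounded uniformly in $R\ge1$. Since $\int G\,dx_3$ is the planar fundamental solution, $U_R(x',Rz)\to u(x')\eta(z)$ uniformly as $R\to\infty$, together with the $x'$-derivatives.

Apply the three-dimensional inequality $-\int\partial_\nu|U_R|^2\ge2\operatorname{Re}s\int|U_R|^2$ on the boundary of $\Omega\times(-R,R)$. The two ends contribute $O(1)$. Divide by $R$ and let $R\to\infty$. ∎

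## 4. Proofs of Theorem 2 and Corollary 5

Write $\mathcal RE(\omega,p)=\int_{z\cdot\omega=p}E$ for the Radon transform. A function $h$ is *completely monotone* if $(-1)^jh^{(j)}\ge0$ for all $j\ge0$.

**Lemma 8.** Let $E$ be a real Schwartz function on $\mathbb R^n$ and let $r_0>0$. Suppose that $\mathcal RE(\omega,\cdot)$ is completely monotone on $(r_0,\infty)$ for every unit vector $\omega$. Then the mean of $E$ over the sphere $|z|=r$ is nonnegative for $r>r_0$.

*Proof.* We use Abel inversion. Denote the mean by $e(r^2)$. Put $\alpha=(n-1)/2$ and
$$I^\alpha e(\tau)=\frac1{\Gamma(\alpha)}\int_0^\infty e(\tau+t)\,t^{\alpha-1}dt .$$
The average of $\mathcal RE(\omega,p)$ over $\omega$ is $\pi^\alpha I^\alpha e(p^2)$. Since $\sqrt\tau$ has a completely monotone derivative, the chain rule shows that $I^\alpha e$ is completely monotone on $(r_0^2,\infty)$. As $I^\alpha I^\alpha=I^{n-1}$, on this interval we get
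$$e=(-\partial_\tau)^{n-1}I^\alpha I^\alpha e=I^\alpha\big[(-\partial_\tau)^{n-1}I^\alpha e\big]\ge0.\qquad∎$$

*Proof of Theorem 2.* Write $\Omega=AB_1$ with $A$ symmetric and positive definite. Assume (2.1), and choose $r_0<1$ with $\operatorname{supp}f\subset AB_{r_0}$. Put
$$F(z)=|u(Az)|^2,\qquad E(z)=(\Delta|u|^2)(Az).$$

For a unit vector $\omega$, let $b=|A^{-1}\omega|\ge1/a$ and $\eta=A^{-1}\omega/b$. The map $A$ sends the plane $z\cdot\omega=p$ to the plane $x\cdot\eta=p/b$. For $h\ge r_0/b$, the Fourier transform of $u$ along the plane $x\cdot\eta=h$ depends on $h$ only through the factor $\exp(-h\sqrt{|\xi|^2+s^2})$. The root has positive real part. By Plancherel's theorem, $\mathcal RF(\omega,\cdot)$ is therefore completely monotone on $(r_0,\infty)$. Moreover,
$$\mathcal R(\Delta F)=\partial_p^2\mathcal RF,\qquad\mathcal R(E-a^{-2}\Delta F)=(b^2-a^{-2})\,\partial_p^2\mathcal RF .$$
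So Lemma 8 applies to both $\Delta F$ and $E-a^{-2}\Delta F$.

Let $m(r)$ be the spherical mean of $F$. By the lemma for $\Delta F$, the function $-r^{n-1}m'(r)$ is nonincreasing for $r\ge1$. It tends to $0$, so $-m'(1)\ge0$. For $n\ge3$, integrating $-m'(r)\le-m'(1)r^{1-n}$ over $(1,\infty)$ gives $-m'(1)\ge(n-2)m(1)$. This last inequality thus holds for all $n\ge2$. By the lemma for $E-a^{-2}\Delta F$,
$$\int_{\Omega^+}\Delta|u|^2=\det A\int_{|z|>1}E\ \ge\ \frac{\det A}{a^2}\int_{|z|>1}\Delta F\ \ge\ \frac{n-2}{a^2}\det A\int_{|z|=1}F .$$
Finally, $\det A\int_{|z|=1}F=\int_\Gamma(x\cdot\nu)|u|^2$. Now use (2.2). ∎

*Proof of Corollary 5.* (a) The bound follows from Theorem 1(b) at $s=0$. Suppose that equality holds in (1.2). We have $\sigma_1>0$, and a first eigenfunction $g$ can be chosen strictly positive on $\Gamma$ [BG, §1]. Then
$$\sigma_1\int_\Gamma g^2\ge\int_\Gamma Mg^2\ge\int_\Gamma Lg^2\ge\sigma_1\int_\Gamma g^2 .$$
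Hence $M=L=\sigma_1$ almost everywhere. By Lemma 7, $\kappa_1=\kappa_2=\sigma_1$ almost everywhere. So the Lipschitz map $\nu(x)-\sigma_1x$ is constant on $\Gamma$, and $\Gamma$ is a sphere.

(b) In both cases $\operatorname{Re}\langle\Lambda(s)v,v\rangle\ge\int_\Gamma\rho|v|^2$ with a bounded weight $\rho\ge0$ that does not depend on $s$. The weight is positive on a set of positive measure; for $\rho=M$ this follows from $\int_\Gamma\kappa_1\kappa_2=4\pi$. The Poincaré inequality with a boundary term and the trace theorem give
$$\|v\|_{H^1}^2\le C\Big(\|\nabla v\|^2+\int_\Gamma\rho|v|^2\Big)\le C'\big(\|\nabla v\|^2+\|\Lambda(s)v\|_{H^{-1/2}}\|v\|_{H^1}\big).$$
Young's inequality finishes the proof. ∎

## 5. Convexity is necessary

We first turn (P) into an inequality for the free Schrödinger equation. This is an instance of the classical principle that a positive-real transfer function defines a passive system.

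For $\operatorname{Re}\lambda>0$ put $s_\lambda=e^{-i\pi/4}\sqrt\lambda$, so that $s_\lambda^2=-i\lambda$. A hat denotes the Laplace transform $\hat w(\lambda)=\int_{\mathbb R}e^{-\lambda t}w(t)\,dt$. The *causal solution with source $H$* is
$$w(t)=\int_{-\infty}^te^{i(t-t')\Delta}H(t')\,dt' .$$

**Lemma 9.** Let $\Omega$ have property (P). Let $w$ be the causal solution with a source $H\in C_c^\infty(\Omega\times\mathbb R)$, or let $w=1_{t>0}\,e^{it\Delta}w_0$ with $w_0\in C_c^\infty(\Omega)$. Then
$$-\int_{-\infty}^T\int_\Omega\Delta|w|^2\,dx\,dt\ge0\qquad\text{for every }T\in\mathbb R.\tag{5.1}$$

*Proof.* Fix $g$ and put $m(s)=\langle\Lambda(s)g,g\rangle$. On the quadrant $\operatorname{Re}s>0>\operatorname{Im}s$, (F1) gives $\operatorname{Im}m\le0$. So $1/(m-i)$ is bounded and holomorphic there, and it is continuous up to the boundary by (F2). Its real part is $\operatorname{Re}m/|m-i|^2$, which is nonnegative on both boundary rays by (F1) and (P). The maximum principle for bounded harmonic functions gives $\operatorname{Re}m\ge0$ on the quadrant. Thus $A(\lambda)=\Lambda(s_\lambda)$ has nonnegative real part for $\operatorname{Re}\lambda>0$.

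By the Herglotz–Pick theorem, a holomorphic matrix function $A$ on the right half-plane with $A+A^*\ge0$ has a positive semidefinite kernel $(A(\lambda)+A(\lambda')^*)/(\lambda+\bar\lambda')$. Apply this to the finite-dimensional compressions of our $A$. It follows that, for any family $g_\lambda\in H^{1/2}(\Gamma)$, the scalar kernel
$$K(\lambda,\lambda')=\frac{\langle A(\lambda)g_\lambda,g_{\lambda'}\rangle+\overline{\langle A(\lambda')g_{\lambda'},g_\lambda\rangle}}{\lambda+\bar\lambda'}$$
is positive semidefinite.

Let $w$ have source $H$. Then $(s_\lambda^2-\Delta)\hat w=-i\hat H$, which vanishes outside $\Omega$. So $g_\lambda=\hat w(\lambda)|_\Gamma$ satisfies $A(\lambda)g_\lambda=-\partial_\nu\hat w(\lambda)$. On the line $\operatorname{Re}\lambda=1$, the transform $\hat w$ decays rapidly in $H^2(\mathbb R^n)$. Laplace inversion with $\lambda=1+i\xi$ and $\lambda'=1+i\xi'$ gives
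$$-\int_{-\infty}^T\int_\Gamma\partial_\nu|w|^2=\frac1{4\pi^2}\iint e^{\lambda T}\,\overline{e^{\lambda'T}}\,K(\lambda,\lambda')\,d\xi\,d\xi'\ge0 .$$
This is (5.1). The second case follows by taking $H=w_0(x)\delta_j(t)$, where $(\delta_j)$ is a smooth approximate identity. ∎

In one space dimension, the causal solution $\chi$ with source $H$ satisfies
$$\hat\chi(y,\lambda)=\frac{-i}{2s_\lambda}\int e^{-s_\lambda|y-y'|}\hat H(y',\lambda)\,dy'.\tag{5.2}$$
For the initial value problem, $\hat H$ is replaced by the initial datum.

*Proof of Theorem 3.* Assume (P). Let $x_0\in\Gamma$ be a point at which a local Lipschitz graph of $\Gamma$ is differentiable. Choose coordinates with $x_0=0$ and $\nu(x_0)=(0,\dots,0,1)$. Then $1_{R\Omega}\to1_{\{x_n<0\}}$ almost everywhere as $R\to\infty$. We claim that $\Omega\subset\{x_n<0\}$.

Suppose not. Since $\Omega$ is open, there is a nonzero product $\beta=\beta'(x')\beta_n(x_n)\in C_c^\infty(\Omega)$ with $\operatorname{supp}\beta_n\subset(0,\infty)$. Put $B(\cdot,\sigma)=e^{i\sigma\Delta}\beta$. For $a>0$, the pseudoconformal transformation shows that the free solution with initial datum $e^{-ia|x|^2/4}\beta$ is
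$$w(x,t)=(1-at)^{-n/2}\,e^{-\frac{ia|x|^2}{4(1-at)}}\,B\Big(\frac x{1-at},\frac t{1-at}\Big),\qquad0\le t<1/a .$$
Substitute $\sigma=t/(1-at)$ in (5.1) and rescale $x$. For every $\Sigma>0$ this gives
$$\int_0^\Sigma\int_{(1+a\sigma)\Omega}\Delta|B|^2\,dx\,d\sigma\le0 .$$
Let $a\to\infty$. By dominated convergence, the same inequality holds with the half-space $\{x_n<0\}$ in place of $(1+a\sigma)\Omega$. With $\chi(\cdot,\sigma)=e^{i\sigma\partial_y^2}\beta_n$, it says that
$$\int_0^\Sigma\partial_y|\chi|^2(0,\sigma)\,d\sigma\le0\qquad\text{for all }\Sigma>0 .$$
Integrating against $2e^{-2\Sigma}d\Sigma$ gives $\int_0^\infty e^{-2\sigma}\partial_y|\chi|^2(0,\sigma)\,d\sigma\le0$.

On the other hand, (5.2) shows that $\partial_y\hat\chi(0,\lambda)=s_\lambda\hat\chi(0,\lambda)$ and that $\hat\chi(0,\cdot)\not\equiv0$. By Plancherel's theorem, the same integral equals
$$\frac1\pi\int_{\mathbb R}\operatorname{Re}s_{1+i\xi}\,|\hat\chi(0,1+i\xi)|^2\,d\xi>0 .$$
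This contradiction proves the claim.

Thus $x_0$ lies outside the convex hull of $\Omega$, which is an open set. By Rademacher's theorem such points $x_0$ are dense in $\Gamma$, so $\Gamma$ does not meet the hull. Hence $\Omega$ is both open and closed in its convex hull, and so equals it. The equivalence for $n\in\{2,3\}$ now follows from Theorem 1(a). ∎

## 6. Convexity is not sufficient in high dimensions

The expectation of a convex function in a free Schrödinger state need not be convex in time. By the law of large numbers, a product of many such states sees a fixed convex obstacle as a one-dimensional wall that retreats and then returns. We first show that such a wall violates the analogue of (5.1).

### 6.1 A one-dimensional lemma

**Lemma 10.** Let $P,Q$ be real continuous functions supported in $[-T,T]$, with $\int P>0$. There are $\varepsilon>0$ and $H\in C_c^\infty(\{y<0,\ T<|t|<4T\})$ whose causal solution $\chi(y,t)$ satisfies
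$$I:=\int_{-4T}^{3T}\Big[-\partial_y|\chi|^2+\varepsilon Q(t)|\chi|^2\Big]_{y=-\varepsilon P(t)}dt<0 .$$

*Proof.* Write $I=I_0+I_\varepsilon$, where $I_0=-\int_{-4T}^{3T}\partial_y|\chi|^2(0,t)\,dt$. The term $I_\varepsilon$ depends only on the values of $\chi$ for $|t|\le T$. For fixed $\chi$,
$$I_\varepsilon=\varepsilon J(\chi)+O(\varepsilon^2),\qquad J(\chi)=\int_{-T}^T\big(P\,\partial_y^2|\chi|^2+Q|\chi|^2\big)(0,t)\,dt .$$

*Step 1: a source before time $-T$ makes $I_\varepsilon$ negative.* The quantity $J(\chi)$ is a continuous function of
$$\mathcal T\chi=(\chi,\chi_y,\chi_{yy})|_{y=0}\in L^2(-T,T)^3 .$$
Let $X$ be the space of all $\mathcal T\chi$ arising from sources in $C_c^\infty(\{y<0,\ -4T<t<-T\})$. We claim that $\overline X$ contains $\mathcal T\chi_\beta$ for every plane wave $\chi_\beta=e^{i\beta y-i\beta^2t}$, $\beta\in\mathbb R$.

Let $\ell$ be a continuous linear functional that vanishes on $X$, and let $E(y,t)=(4\pi it)^{-1/2}e^{iy^2/(4t)}$. Concentrating the source at $(y',-2T)$ shows that
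$$\ell\big(\mathcal T E(\cdot-y',\cdot+2T)\big)=0\qquad\text{for }y'<0 .$$
The left side is entire in $y'$, so it vanishes for all $y'$. Integrating against Schwartz functions of $y'$, we see that $\ell\circ\mathcal T$ annihilates every free solution with Schwartz data. These include $\int a(\beta)\chi_\beta\,d\beta$ for all $a\in C_c^\infty(\mathbb R)$. Hence $\ell(\mathcal T\chi_\beta)=0$ for all $\beta$, and the claim follows from the Hahn–Banach theorem.

For large $\beta$,
$$J\big(e^{-i\beta^2t}\cos\beta y\big)=\int(Q-2\beta^2P)<0 .$$
By the claim, some source $H_1$ in the above class has a causal solution $\chi^{(1)}$ with $J(\chi^{(1)})<0$. Fix $\varepsilon>0$ so small that $\delta:=-I_\varepsilon(\chi^{(1)})>0$.

Adding a source supported in $t>T$ does not change $I_\varepsilon$. It remains to choose such a source so that $I_0<\delta$.

*Step 2: a boundary trace with small $I_0$.* Suppose the source lies in $y<0$, and put $g=\chi(0,\cdot)$. By (5.2), $-\chi_y(0,\cdot)=Ng$, where
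$$Ng(t)=\frac{e^{-i\pi/4}}{\sqrt\pi}\int_{-\infty}^t\frac{g'(t')}{\sqrt{t-t'}}\,dt'$$
is the causal operator with symbol $s_\lambda$. Thus
$$I_0=I_0(g):=2\operatorname{Re}\int_{-4T}^{3T}\bar g\,Ng\,dt .$$
On functions that vanish for $t\le-4T$, this functional is continuous in the norm of $C^1[-4T,3T]$. The boundary value $s_{i\xi}$ equals $\sqrt\xi$ for $\xi>0$ and is purely imaginary for $\xi<0$. So for $\gamma\in C_c^\infty(-4T,3T)$,
$$I_0(\gamma)=\frac1\pi\int_0^\infty\sqrt\xi\,|\hat\gamma(i\xi)|^2\,d\xi.\tag{6.1}$$

The Fourier transforms of functions in $C_c^\infty(2T,3T)$ are dense in $L^2((0,\infty),\sqrt\xi\,d\xi)$. Indeed, if $v$ is orthogonal to all of them, then $1_{\xi>0}\sqrt\xi\,v$ is the Fourier transform of a distribution that vanishes on $(2T,3T)$. Mollifying this distribution gives an $L^2$ function with one-sided spectrum that vanishes on an interval. By boundary uniqueness in the Hardy space it is zero, and so $v=0$.

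Let $g_1=\chi^{(1)}(0,\cdot)$. Cut $g_1$ off smoothly inside $(2T,3T)$, and then add a suitable element of $C_c^\infty(2T,3T)$. By (6.1) and the density just proved, we obtain $\gamma\in C_c^\infty(-4T,3T)$ with
$$\gamma=g_1\ \text{ for }t\le2T,\qquad I_0(\gamma)<\delta .$$

*Step 3: a source that produces this trace approximately.* Choose $h\in C_c^\infty(T,4T)$ equal to $2iN(\gamma-g_1)$ for $t\le3T$. Choose $0\le\rho\in C_c^\infty(-\infty,0)$ with $\int\rho=1$, and put $H_2=h(t)\,\eta^{-1}\rho(y/\eta)$ for $\eta>0$. By (5.2), the trace at $y=0$ of its causal solution has Laplace transform
$$\frac{-i\,\hat h(\lambda)}{2s_\lambda}\int e^{s_\lambda\eta y}\rho(y)\,dy .$$
Let $\eta\to0$. By dominated convergence on the line $\operatorname{Re}\lambda=1$, the trace converges in $C^1[-4T,3T]$ to $-\frac i2N^{-1}h$. By causality this limit equals $\gamma-g_1$ on $[-4T,3T]$. So for small $\eta$, the source $H=H_1+H_2$ gives $I_0<\delta$, and hence $I<0$. ∎

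### 6.2 Proof of Theorem 4

*Step 1: one-dimensional data.* Let $\psi_0=C(1+2x^2)e^{-x^2}$, with $C>0$ chosen so that $\|\psi_0\|_{L^2(\mathbb R)}=1$, and let $\psi(\cdot,t)=e^{it\partial_x^2}\psi_0$. The function $\psi_0'^2-\psi_0\psi_0''$ is negative in a neighbourhood of $0$.

Choose a smooth even function $\varphi$ with $\varphi(0)=0$ such that $\varphi''\ge0$ is nonzero and compactly supported in that neighbourhood. Then $\varphi$ is convex and nonnegative, it tends to infinity at infinity, and $\varphi',\varphi''$ are bounded. Put
$$p(t)=\int\varphi(x)|\psi(x,t)|^2dx .$$
Since $\psi_0$ is real, $p$ is even. At $t=0$,
$$\partial_t^2|\psi|^2=2\big(\psi_0''^2-\psi_0\psi_0''''\big)=2\big(\psi_0'^2-\psi_0\psi_0''\big)'' .$$
Therefore $p''(0)=2\int\varphi''(\psi_0'^2-\psi_0\psi_0'')<0$. Choose $T>0$ such that $p$ decreases strictly on $[0,4T]$, and put $c=p(T)$.

Choose a smooth convex nondecreasing function $\Phi$, with $\Phi'$ and $\Phi''$ bounded, such that $\Phi=0$ on $(-\infty,c]$ and $\Phi(p(0))>0$. For $|t|\le4T$ put
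$$P(t)=\Phi(p(t)),\qquad Q(t)=\Phi'(p(t))\int\varphi''(x)|\psi(x,t)|^2dx ,$$
and extend both by zero. They are supported in $[-T,T]$, and $\int P>0$. Take $\varepsilon$, $H$ and $\chi$ from Lemma 10. None of these choices depends on the dimension.

*Step 2: the convex set.* Let $n=d+1$, with coordinates $(y,x)\in\mathbb R\times\mathbb R^d$. Put
$$S(x)=\frac1d\sum_{j=1}^d\varphi(x_j),\qquad b(x)=-\varepsilon\Phi(S(x)),\qquad\Psi(x,t)=\prod_{j=1}^d\psi(x_j,t).$$
The open set $\mathcal C_d=\{y<b(x)\}$ is convex. Define
$$\mathcal I_d(w)=-\int_{-4T}^{3T}\int_{\mathcal C_d}\Delta|w|^2 .$$
Integrating first in $y$, and then by parts twice in $x$, gives
$$\mathcal I_d(\chi\Psi)=-\int_{-4T}^{3T}\int_{\mathbb R^d}\Big[(1+|\nabla b|^2)\,\partial_y|\chi|^2+(\Delta b)|\chi|^2\Big]_{y=b(x)}|\Psi|^2\,dx\,dt .$$
Since $|\nabla S|^2=O(1/d)$, we have, uniformly in $x$,
$$|\nabla b|^2=O(1/d),\qquad\Delta b=-\varepsilon\Phi'(S)\,\frac1d\sum_j\varphi''(x_j)+O(1/d).$$
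Under the probability measure $|\Psi|^2dx$, the coordinates $x_j$ are independent and identically distributed. By the law of large numbers, $b\to-\varepsilon P(t)$ and $\Delta b\to-\varepsilon Q(t)$ in probability. The bracket is uniformly bounded, so
$$\lim_{d\to\infty}\mathcal I_d(\chi\Psi)=I<0.\tag{6.2}$$

*Step 3: moving the source inside.* The function $\chi\Psi$ is the causal solution with source $H\Psi$. There is $\delta_0>0$ such that $p(t)\le c-2\delta_0$ at all times $t$ that occur in $\operatorname{supp}H$. Choose a smooth function $\theta$ equal to $1$ on $(-\infty,c-\delta_0]$ and to $0$ on $[c,\infty)$. Then
$$H_d=H\,\Psi\,\theta(S)\in C_c^\infty(\mathcal C_d\times\mathbb R),$$
because $\{S\le c\}$ is compact and $b=0$ on it. Let $w_d$ be the causal solution with source $H_d$.

For $|\alpha|\le2$, the measure $|\partial_x^\alpha\Psi|^2dx$ is a product in which all but at most two factors equal $|\psi|^2dx_j$. Every factor has moments of all orders, bounded uniformly for $|t|\le4T$. The usual moment bound for sums of independent centred variables gives
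$$\int|S-p(t)|^{2m}\,|\partial_x^\alpha\Psi|^2dx\le C_m\,d^{-m}\qquad(m=1,2,\dots).$$
The function $1-\theta(S)$ and its partial derivatives of order at most two are bounded uniformly in $d$. At the times that occur in $\operatorname{supp}H$, they are supported where $S-p(t)\ge\delta_0$.

Use the norm $\|v\|_{H^2}^2=\sum_{|\alpha|\le2}\|\partial^\alpha v\|_{L^2}^2$, which has $O(d^2)$ terms. Markov's inequality gives
$$\sup_t\|H\Psi-H_d\|_{H^2(\mathbb R^n)}=O(d^{-m})\qquad\text{for every }m .$$
The Schrödinger group preserves this norm, so the same bound holds for $\chi\Psi-w_d$. Also $\|\chi\Psi\|_{H^2}=O(d)$. Since $\Delta|w|^2=2|\nabla w|^2+2\operatorname{Re}(\bar w\Delta w)$, it follows that $\mathcal I_d(w_d)-\mathcal I_d(\chi\Psi)\to0$. By (6.2), $\mathcal I_d(w_d)<0$ for all sufficiently large $d$.

*Step 4: a bounded smooth obstacle.* Fix such a $d$. Smooth convex bodies with positive principal curvatures are dense among convex bodies in the Hausdorff metric [Sch, §3.4]. Approximating $\mathcal C_d\cap B_R$ and letting $R\to\infty$, we obtain smooth, positively curved convex obstacles $\Omega_j$ that contain the spatial support of $H_d$ and satisfy $1_{\Omega_j}\to1_{\mathcal C_d}$ almost everywhere. By dominated convergence,
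$$-\int_{-\infty}^{3T}\int_{\Omega_j}\Delta|w_d|^2<0$$
for large $j$. By Lemma 9, such an $\Omega_j$ fails (P). ∎

## References

[B] H. Bateman, *The Mathematical Analysis of Electrical and Optical Wave-Motion*, Cambridge University Press, 1915.

[BG] L. Bundrock, A. Girouard, D. S. Grebenkov, M. Levitin, I. Polterovich, The exterior Steklov problem for Euclidean domains, arXiv:2511.09490; to appear in J. Spectr. Theory.

[BSW] D. Baskin, E. A. Spence, J. Wunsch, Sharp high-frequency estimates for the Helmholtz equation and applications to boundary integral equations, SIAM J. Math. Anal. 48 (2016), 229–267.

[CM] S. N. Chandler-Wilde, P. Monk, Wave-number-explicit bounds in time-harmonic scattering, SIAM J. Math. Anal. 39 (2008), 1428–1455.

[GS] B. Gräßle, S. A. Sauter, Dirichlet-to-Neumann operator for the Helmholtz problem with general wavenumbers on the $n$-sphere, arXiv:2503.18837.

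[Mc] W. McLean, *Strongly Elliptic Systems and Boundary Integral Equations*, Cambridge University Press, 2000.

[MS] J. M. Melenk, S. A. Sauter, Convergence analysis for finite element discretizations of the Helmholtz equation with Dirichlet-to-Neumann boundary conditions, Math. Comp. 79 (2010), 1871–1914.

[N] J.-C. Nédélec, *Acoustic and Electromagnetic Equations*, Springer, 2001.

[NW] Y. Niu, T. Wang, A sharp curvature lower bound for the first exterior $p$-harmonic Steklov eigenvalue, arXiv:2609.11517.

[S] E. A. Spence, Wavenumber-explicit bounds in time-harmonic acoustic scattering, SIAM J. Math. Anal. 46 (2014), 2987–3024.

[Sch] R. Schneider, *Convex Bodies: The Brunn–Minkowski Theory*, 2nd ed., Cambridge University Press, 2014.
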